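\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,fullpage}
\newcommand{\bn}[1]{\llbracket #1\rrbracket}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sfb}{\mathsf{b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kh}{Kh}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\title{Virtual Khovanov homology is local and functorial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a Khovanov complex for virtual tangles from abstract surfaces with homology orientations. It is defined over $\bZ$, involves no choices and commutes with all circuit algebra operations. For virtual links it specialises to Tubbenhauer's topological complex.

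We prove that the complex is functorial, with no sign ambiguity, for all cobordisms in thickened oriented $3$-manifolds. Non-orientable cobordisms are allowed, once they are given a homology orientation. Even for classical links, their maps were previously defined only up to sign.

Moreover, we obtain an operation on integral virtual Khovanov homology which vanishes for classical links, and we show that the odd Khovanov cube does not extend to virtual links.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}
A \textit{virtual tangle diagram} is a tangle diagram which may contain virtual crossings in addition to classical ones. Its class modulo Kauffman's generalised Reidemeister moves~\cite{Ka} is a \textit{virtual tangle}, or a \textit{virtual link} if there are no endpoints. Equivalently, one studies tangles in $\Sigma\times\bR$, for compact oriented surfaces $\Sigma$, up to isotopy and changes of $\Sigma$ away from the diagram~\cite{CKS}. As in~\cite{Tu}, the prefixes c- and v- stand for classical and virtual.

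Bar-Natan's version~\cite{BN} of Khovanov homology~\cite{Kh} has three main properties. It is an \textit{invariant} of c-tangles. It is \textit{local}, i.e. the complex of a diagram can be assembled from the complexes of its pieces. And it is \textit{functorial} up to sign. For oriented cobordisms the sign has been removed in several ways, see~\cite{CMW,Ca,Bl,Sa}. For non-orientable cobordisms Lipshitz and Sarkar~\cite[Sec.~3]{LS} prove functoriality up to sign, and observe that the sign cannot be removed unless the surfaces carry extra data.

For v-links, integral Khovanov homology is due to Manturov~\cite{Ma}, and non-orientable surfaces were brought into the subject by Turaev and Turner~\cite{TT}. Tubbenhauer~\cite{Tu} built a complex of decorated surfaces which generalises the classical theories, and proved its invariance~\cite[Theorem~4.8]{Tu}. Recently Nikonov~\cite{Ni2} showed that the homologies of Manturov and Tubbenhauer are isomorphic.

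The other two properties are missing from this theory. The v-tangle complex of~\cite{Tu} depends on a closure of the tangle. It can be assembled from single crossings up to signs, but the assembly fails for more general pieces~\cite[Theorems~7.7 and~7.9]{Tu}. Functoriality up to sign is stated as an expectation in~\cite[Sec.~2]{Tu}. Dye, Kaestner and Kauffman~\cite{DKK} use cobordism maps to extend Rasmussen's invariant, but this does not need the maps to be isotopy invariant, and we know of no proof that they are. A different approach, which is local by construction and also applies to v-diagrams, uses matrix factorisations over $\mathbb{Q}$, see~\cite{KR}.

In this paper we give a topological complex for v-tangles which has all three properties, and we remove the sign from the third one, for orientable and non-orientable cobordisms alike.

Several ingredients come from elsewhere. Twisting a cobordism category by determinants of relative homology is familiar from string topology, see~\cite{Go,Cl}, and determinant lines fix the signs in instanton homology~\cite{KM}. Detecting signs in Lee's theory~\cite{Lee} is the method of~\cite{Bl,ETW,Sa}. The local form of Lee's degeneration is due to Bar-Natan and Morrison~\cite{BM} and was adapted to v-links in~\cite[Sec.~8]{Tu}.

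\section{A brief summary}\label{sec-summary}
In~\cite{Tu} a saddle carries glueing numbers, an indicator and a sign, and one has to close up the diagram to find them. We replace all three by a single datum: a cobordism $F\colon a\to b$ carries a \textit{homology orientation}, i.e. an orientation of $H_*(F,a;\bR)$. For a saddle this is a direction of its core, which is local information. Exchanging two saddles reverses the homology orientation, so that all faces of the cube anti-commute without any sign assignment.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & \textbf{In \cite{Tu}} & \textbf{Here}\\ \hline
\textbf{Decorations} & Glueing numbers, indicators & Homology orientations\\ \hline
\textbf{Signs} & From numberings and markers & Koszul rule\\ \hline
\textbf{Glueing} & Semi-local & Local\\ \hline
\textbf{Functoriality} & Expected up to sign & Holds, with no sign\\ \hline
\textbf{M\"obius cobordism} & Killed by $2$ & Of infinite order\\ \hline
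\end{tabular}
\end{center}

\begin{thm}\label{thm-main}(\textbf{Main theorem})
Every v-tangle diagram $T$ with set of endpoints $B$ has a complex $\bn{T}$ over a category $\cC(B)$ of surfaces, with the following properties.
\begin{itemize}
\item[(a)] For every circuit diagram $P$ there is a canonical isomorphism
\[
\bn{P(T_1,\dots,T_k)}\cong P(\bn{T_1},\dots,\bn{T_k}).
\]
\item[(b)] With the usual degree shifts, the homotopy type of $\bn{T}$ is an invariant of oriented v-tangles.
\item[(c)] Let $M$ be an oriented $3$-manifold and $W\subset M\times\bR$ a cobordism from $T$ to $T'$, orientable or not, with a homology orientation $\mu$. Then there is a chain map $\bn{W,\mu}\colon\bn{T}\to\bn{T'}$ whose homotopy class depends only on the stable equivalence class of $(W,\mu)$. These classes respect composition and circuit operations. For oriented cobordisms between oriented v-links, $\mu$ can be chosen canonically.
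\item[(d)] There is a functor from $\cC(\emptyset)$ to Tubbenhauer's category which takes the complex of each v-link diagram to his topological complex, up to isomorphism.
\end{itemize}
\end{thm}

The paper is organised as follows.
\begin{itemize}
\item In Sec.~\ref{sec-cat} we define $\cC(B)$ and a functor $\Lambda$ which plays the role of Lee's theory.
\item In Sec.~\ref{sec-complex} we define the complex and prove (a) and (b).
\item In Sec.~\ref{sec-func} we prove (c). The main step is Proposition~\ref{prop-signs}, which says that the sign of a Reidemeister map can be fixed for all orientations of the strands at once.
\item In Sec.~\ref{sec-alg} we prove (d) and construct the new homology operation.
\item In Sec.~\ref{sec-odd} we show that the odd Khovanov cube has no such extension. Open issues are listed in Sec.~\ref{sec-open}.
\end{itemize}

\subsection{Notation and remarks}
A \textit{line} is a $\bZ/2$-graded free abelian group of rank one, and $\Pi$ is the odd line with underlying group $\bZ$. Our morphism groups are $\bZ/2$-graded by a \textit{parity} $|f|$, and the Koszul rule is always in force. In particular,
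\[
(f\otimes g)\circ(f'\otimes g')=(-1)^{|g||f'|}(f\circ f')\otimes(g\circ g').
\]
We tacitly adjoin to each category finite direct sums and \textit{twists} $\lambda\otimes a$ of objects by lines, with $\Hom(\lambda\otimes a,\lambda'\otimes b)=\Hom(\lambda,\lambda')\otimes\Hom(a,b)$. A generator of $\lambda$ gives an isomorphism $a\to\lambda\otimes a$ with the parity of $\lambda$.

Complexes are bounded and have an \textit{odd} differential. Signs come from the parity only, never from the homological degree. Thus a chain map satisfies $df=(-1)^{|f|}fd$, it is null-homotopic if $f=dh+(-1)^{|f|}hd$, and tensor products have the differential $d\otimes1+1\otimes d$. Chain maps may shift the homological degree.

For a finite CW pair $(X,Y)$ let $\det(X,Y)$ be the determinant line of its integral chain complex. It has parity $\chi(X,Y)$, and its two generators correspond to the two orientations of $H_*(X,Y;\bR)$. We use the following standard properties, see~\cite{KnM} and~\cite[Sec.~4]{De}. A homology isomorphism induces an isomorphism of determinant lines, and an acyclic pair has determinant $\bZ$. There are isomorphisms
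\begin{equation}\label{eq-det}
\begin{aligned}
\det(X,Y)\otimes\det(Y,Z)&\cong\det(X,Z),\\
\det(X,Y)\otimes\det(X',Y')&\cong\det(X\amalg X',Y\amalg Y'),
\end{aligned}
\end{equation}
which are natural, associative and compatible with each other under the Koszul rule. If $X$ is built from $Y$ by attaching handles, then $\det(X,Y)$ is a tensor product of odd lines, one for each handle, generated by the orientations of its core. Handle slides preserve the resulting generators.

\section{The topological category}\label{sec-cat}
\subsection{Cobordisms with homology orientations}
\begin{defn}(\textbf{The category without relations})
Let $B$ be a finite set. The objects of $\cC_0(B)$ are the compact $1$-manifolds with boundary $B$. A \textit{cobordism} $F\colon a\to b$ is an abstract compact surface, possibly non-orientable, with $\partial F=a\cup(B\times I)\cup b$. Its \textit{degree} is $\chi(F,a)$.

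The group $\Hom(a,b)$ is the direct sum of the lines $\det(F,a)$, modulo the identifications induced by homeomorphisms rel boundary. We write $(F,\mu)$ for the morphism given by $\mu\in\det(F,a)$. Composition is given by glueing and~\eqref{eq-det}.

The category $\cO(B)$ is defined in the same way, using oriented $1$-manifolds, oriented cobordisms and orientation preserving homeomorphisms.
\end{defn}

A \textit{circuit diagram} is a compact $1$-manifold $P$ with $\partial P=B\amalg B_1\amalg\dots\amalg B_k$. One may draw it in a disc with $k$ holes, using v-crossings. It acts on objects and on v-tangle diagrams by glueing, and on cobordisms by glueing to $P\times I$.

\begin{lem}\label{lem-circuit}
The operation $P$ is a functor $\cC_0(B_1)\otimes\dots\otimes\cC_0(B_k)\to\cC_0(B)$. These functors are compatible with substitution of circuit diagrams and with permutations of the inputs. The same holds for $\cO$ and oriented $P$.
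\end{lem}
\begin{proof}
The surface $P(F_1,\dots,F_k)$ deformation retracts onto $P(a_1,\dots,a_k)\cup\coprod F_i$. By excision, the inclusion of $(\coprod F_i,\coprod a_i)$ into $(P(F_1,\dots,F_k),P(a_1,\dots,a_k))$ is a homology isomorphism. This identifies the determinant line of the latter pair with $\bigotimes\det(F_i,a_i)$. All claims follow from the properties of~\eqref{eq-det}.
\end{proof}

Disjoint union is a special case, which we denote by $\otimes$. Put $A=\Pi\otimes S^1$. For a closed $1$-manifold $a$ let $\ell(a)$ be the tensor product of one copy of $\Pi$ for each circle, so that $\ell(a)\otimes a$ is a tensor product of copies of $A$.

\begin{lem}\label{lem-frob}
One can assign to each oriented cobordism $F\colon a\to b$ between closed $1$-manifolds a generator $\sigma(F)$ of the even line $\Hom(\ell(a),\ell(b))\otimes\det(F,a)$, such that $\sigma$ is a symmetric monoidal functor from the oriented cobordism category to $\cO(\emptyset)$. Reversing the orientation of a component of genus $g$ with $k$ outgoing circles multiplies $\sigma(F)$ by $(-1)^{g+k-1}$.
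\end{lem}
\begin{proof}
An orientation preserving homeomorphism of $F$ rel boundary acts trivially on $\det(F,a)$. Indeed, by~\eqref{eq-det} we may cap off the boundary. On a closed connected surface the action is trivial on $H_0$ and $H_2$ and symplectic on $H_1$. Permuting closed components costs no sign, since their lines are even. Hence no generator is identified with its negative in $\cO(\emptyset)$.

Choose generators $\iota\colon\emptyset\to A$ and $\varepsilon\colon A\to\emptyset$ for the two discs. Define generators $m\colon A\otimes A\to A$ and $\Delta\colon A\to A\otimes A$ for the two pairs of pants by
\begin{equation}\label{eq-unit}
m\circ(\iota\otimes\id)=\id=(\varepsilon\otimes\id)\circ\Delta.
\end{equation}
All four morphisms are even. For either pair of pants, the half twist which exchanges the two legs acts by $-1$ on $H_1(F,a)\cong\bZ$. Exchanging the two copies of $\Pi$ gives another $-1$. So $m$ is commutative and $\Delta$ is cocommutative.

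Associativity, coassociativity and the Frobenius relation $(m\otimes\id)(\id\otimes\Delta)=\Delta m$ hold up to sign, since the surfaces agree. The signs are $+$, as one sees by composing with $\iota^{\otimes3}$, $\varepsilon^{\otimes3}$ and $\iota\otimes\id$, respectively. Thus $A$ is a commutative Frobenius object, and the universal property of the oriented cobordism category~\cite[Sec.~3.6]{Ko} gives $\sigma$.

Reversing orientations fixes $\iota$, whose line comes from $H_0(D^2)$, and negates $\varepsilon$, whose line comes from $H_2(D^2,\partial D^2)$. By~\eqref{eq-unit} it fixes $m$ and negates $\Delta$. A component as in the statement has a decomposition in which the number of copies of $\Delta$ and $\varepsilon$ is $g+k-1$ modulo $2$.
\end{proof}

Let $\Delta_{ij}\colon\emptyset\to A^{\otimes4}$ be $\Delta\iota$ in the positions $i,j$ and $\iota$ in the other two. To \textit{impose} a relation $r=0$ between closed cobordisms means to divide by the span of all morphisms $g\circ(\id\otimes r)\circ f$. This span is preserved by circuit operations, so Lemma~\ref{lem-circuit} passes to the quotient.

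\begin{defn}(\textbf{The topological category})
The category $\cC(B)$ is obtained from $\cC_0(B)$ by imposing Bar-Natan's relations in the form
\begin{equation}\label{eq-rel}
\varepsilon\iota=0,\qquad\varepsilon m\Delta\iota=2,\qquad\Delta_{12}+\Delta_{34}=\Delta_{13}+\Delta_{24}.
\end{equation}
\end{defn}

\subsection{A category which detects signs}
Let $\cL(B)$ be obtained from $\cO(B)$ by imposing
\[
\varepsilon\iota=1\qquad\text{and}\qquad\iota\varepsilon=\id_A.
\]
In $\cL(\emptyset)$ the morphism $\iota$ identifies $A$ with $\emptyset$, and every $\sigma(F)$ becomes the identity. In particular, $\varepsilon m\Delta\iota=1$ and $\Delta\iota=\iota\otimes\iota$.

\begin{lem}\label{lem-rank}
If $a$ and $b$ induce the same orientation of $B$, then $\Hom_{\cL}(a,b)$ is a line. Every oriented cobordism $a\to b$ with a homology orientation generates this line and is invertible. Otherwise $\Hom_{\cL}(a,b)=0$.
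\end{lem}
\begin{proof}
Oriented cobordisms exist exactly in the first case. Up to sign, the relations allow us to compress along any simple closed curve and to delete spheres. So every cobordism equals, up to sign, the union of discs with the same boundary. Therefore $\Hom_{\cL}(a,b)$ is cyclic and generated by any cobordism, and composites of generators are generators. This also gives the invertibility.

By Lemma~\ref{lem-frob} there is a monoidal functor from $\cO(\emptyset)$ to $\bZ/2$-graded abelian groups with $A\mapsto\bZ$ and $\sigma(F)\mapsto1$. It respects both relations. Closing up with an oriented circuit diagram and applying this functor shows that the generator has infinite order.
\end{proof}

\begin{lem}\label{lem-lambda}
There is a functor $\Lambda\colon\cC(B)\to\cL(B)$ with
\[
\Lambda(a)=\bigoplus_o\,(a,o)\qquad\text{and}\qquad\Lambda(F,\mu)=\sum_o\,(F,o,\mu),
\]
where $o$ runs over the orientations of $a$ and of $F$, respectively. It commutes with circuit operations, if one sums over the orientations of the circuit diagram.
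\end{lem}
\begin{proof}
An orientation of a glued surface is a compatible choice of orientations of the pieces. So $\Lambda$ is a functor on $\cC_0(B)$ which commutes with circuit operations. We check~\eqref{eq-rel} using the signs from Lemma~\ref{lem-frob}. The sphere gives $1-1=0$ and the torus gives $1+1=2$. Index the orientations of four circles by $x\in\{\pm1\}^4$. The $x$-component of $\Lambda(\Delta_{ij})$ is $(x_i+x_j)/2$ times that of $\Lambda(\iota^{\otimes4})$, which gives the third relation.
\end{proof}

If $F$ is orientable and has no closed components, then each entry of $\Lambda(F,\mu)$ has at most one summand. So $\Lambda(F,\mu)$ has infinite order whenever $\mu\neq0$.

\section{The topological complex for virtual tangles}\label{sec-complex}
\subsection{The definition of the complex}
For a v-tangle diagram $T$ let $|T|$ be the abstract $1$-manifold of its strands. View a c-crossing $c$ as a tangle with four ends, with smoothings $c^0,c^1$ and saddle $S_c\colon c^0\to c^1$. We attach two lines to $c$.
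\begin{itemize}
\item The odd line $\kappa_c$. Its two generators are the two directions of the \textit{chord} which joins the two preimages of the crossing point in $|c|$.
\item The even line $\omega_c$. Its two generators are the two directions of the core of $S_c$.
\end{itemize}

\begin{defn}(\textbf{The topological complex})
For a c-crossing put
\[
\bn{c}=\kappa_c\otimes\Bigl(c^0\xrightarrow{\;w\otimes(S_c,w)\;}\omega_c\otimes c^1\Bigr),
\]
in homological degrees $0$ and $1$. The differential is odd and does not depend on the direction $w$. Removing small discs around the c-crossings of a v-tangle diagram $T$ leaves a circuit diagram $P_T$, and we put
\[
\bn{T}=P_T\bigl((\bn{c})_{c}\bigr).
\]
The term in homological degree $i$ is shifted by $i$ in the quantum degree. If $T$ is oriented, with $n_\pm$ positive and negative crossings, we shift further by $-n_-$ and $n_+-2n_-$ in the homological and the quantum degree.
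\end{defn}

\begin{thm}\label{thm-local}(\textbf{Locality})
The object $\bn{T}$ is a complex over $\cC(B)$. For every circuit diagram $P$ there is a canonical isomorphism $\bn{P(T_1,\dots,T_k)}\cong P(\bn{T_1},\dots,\bn{T_k})$.
\end{thm}
\begin{proof}
The differentials of different crossings are odd and act on different inputs. So they anti-commute by Lemma~\ref{lem-circuit}. The same lemma shows that no order of the crossings is involved. It also gives the isomorphism, since the circuit diagram of $P(T_1,\dots,T_k)$ is obtained by substituting the $P_{T_i}$ into $P$.
\end{proof}

\subsection{The invariance}
Let $\mathbf{Cob}^3_{/l}(B)$ be Bar-Natan's category for a disc, and let $[T]$ be his complex of a c-tangle diagram. We need the following results from~\cite[Secs.~4, 5 and~8]{BN}. Degrees refer to the shifts given by an orientation.
\begin{itemize}
\item[(BN1)] The complex $[T]$ commutes with planar circuit diagrams.
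\item[(BN2)] Each Reidemeister move induces a homotopy equivalence of degree zero. For RM1 it is, in one direction, the death of the small circle if this lies in the $0$-smoothing, and its birth otherwise. For RM2, starting from the crossingless side, its two components are, up to signs, the identity and a saddle together with a birth.
\item[(BN3)] If $T$ arises from a crossingless tangle without circles by adding crossings at the boundary, then $\pm\id$ are the only degree zero self-equivalences of $[T]$ up to homotopy. In particular, the equivalences in (BN2) are unique up to sign and homotopy.
\item[(BN4)] The two sides of each Carter--Saito movie move induce maps which are homotopic up to sign.
\end{itemize}

Define $\cC^3(B)$ like $\cC(B)$, but using smoothings in the disc and cobordisms embedded in $D^2\times I$ up to isotopy. The relations~\eqref{eq-rel} are imposed inside balls only, and the four discs of the last relation are oriented as the boundary of the region between them. Reversing all four discs negates all four terms, so it gives the same relation. The forgetful functor $\cC^3(B)\to\cC(B)$ commutes with planar operations, and for a c-tangle diagram the complex $\bn{T}$ is already defined over $\cC^3(B)$.

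Call an isomorphism of cubes \textit{diagonal} if on each resolution it is the identity cobordism, tensored with an isomorphism of the twisting lines.

\begin{lem}\label{lem-classic}
There is a fully faithful functor $J\colon\mathbf{Cob}^3_{/l}(B)\to\cC^3(B)$ which sends a smoothing to a twist of itself, and a cobordism to itself with some generator. For each c-tangle diagram there is a diagonal isomorphism $J[T]\cong\bn{T}$. These isomorphisms are compatible with planar operations up to an overall sign. Hence (BN2)--(BN4) hold for the complexes $\bn{T}$ over $\cC^3(B)$.
\end{lem}
\begin{proof}
Choose a chequerboard shading of $\partial D^2\setminus B$. It extends to the complement of each smoothing and each embedded cobordism, and orients these as boundaries of the shaded regions. Fix a smoothing $a_B$. By Lemma~\ref{lem-rank}, each smoothing $a$ has a twist $J(a)=\lambda_a\otimes a$ with an even isomorphism $j_a\colon J(a)\to a_B$ in $\cL(B)$. For an embedded $F\colon a\to b$ let $J(F)$ be the unique generator of $\Hom(\lambda_a,\lambda_b)\otimes\det(F,a)$ which equals $j_b^{-1}j_a$ in $\cL(B)$.

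By uniqueness $J$ is a functor, and it is bijective on morphisms before the relations are imposed. In $\cL$ we have $\varepsilon\iota=\varepsilon m\Delta\iota=1$ and $\Delta_{ij}=\iota^{\otimes4}$. So $J$ takes Bar-Natan's three relations exactly to~\eqref{eq-rel}. This proves the first claim. We extend $J$ to complexes by twisting the term of degree $i$ by $\Pi^{\otimes i}$, which turns the usual sign rule into ours.

Let $P$ be planar, and shade its inputs compatibly with its output. Fix an isomorphism $e\colon P(a_{B_1},\dots,a_{B_k})\to a_B$ in $\cL(B)$. The identity cobordism
\[
P(Ja_1,\dots,Ja_k)\to JP(a_1,\dots,a_k)
\]
has a unique generator whose composite with $j$ is $e\circ P(j_{a_1},\dots,j_{a_k})$ in $\cL(B)$. Again by uniqueness, these generators form a natural isomorphism, which has the parity of $e$.

For a single crossing, both $J[c]$ and $\bn{c}$ consist of the saddle between two twists by lines of equal parity. So they are diagonally isomorphic. By (BN1) and Theorem~\ref{thm-local} the same follows for all $T$. Two diagonal isomorphisms differ by a sign at each vertex of the cube. These signs agree along each edge, because $\Lambda$ shows that the saddles have infinite order. Thus a diagonal isomorphism is unique up to an overall sign, which gives the compatibility with planar operations.
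\end{proof}

\begin{thm}\label{thm-inv}(\textbf{Invariance})
Equivalent oriented v-tangle diagrams have homotopy equivalent complexes, by an equivalence of degree zero.
\end{thm}
\begin{proof}
The virtual and the mixed Reidemeister moves change neither the abstract $1$-manifold $P_T$ nor its glueing to the crossings, so they do not change $\bn{T}$. For a classical move, apply Lemma~\ref{lem-classic} to the small tangles involved and then use Theorem~\ref{thm-local}.
\end{proof}

\subsection{Degeneration}
Let $o$ be one of the four orientations of $|c|$, and let $c^o\in\{c^0,c^1\}$ be the oriented smoothing. Let $U_c\colon|c|\to c^o$ be the oriented saddle whose core is the chord. If $c^o=c^1$, then one arc of $c^0$ joins the two incoming ends and the other joins the two outgoing ends. In this case let $w_o\in\omega_c$ be the direction from the first arc to the second. Put
\begin{equation}\label{eq-u}
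u_c(o)=\begin{cases}k\otimes(U_c,k),&c^o=c^0,\\ k\otimes w_o\otimes(U_c,k),&c^o=c^1,\end{cases}
\end{equation}
where $k$ is a direction of the chord. This does not depend on $k$. It is an even isomorphism in $\cL$ from $(|c|,o)$ to a summand of $\Lambda\bn{c}$.

\begin{prop}\label{prop-lee}
The products $u$ of the maps~\eqref{eq-u} identify $\Lambda|T|$ with a direct summand of the complex $\Lambda\bn{T}$. This summand has zero differential and a canonical contractible complement.
\end{prop}
\begin{proof}
Decompose $\Lambda\bn{c}$ according to the orientation of the four ends. Each of the two alternating patterns occurs in both smoothings. There the saddle is invertible by Lemma~\ref{lem-rank}, so these summands are contractible. The other four patterns are the orientations $o$ of $|c|$, and each occurs only in $c^o$. This proves the claim for one crossing. The general case follows from Lemma~\ref{lem-lambda}.
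\end{proof}

The summands of $\Lambda|T|$ may lie in different homological degrees, which will not matter. For a chain map $f\colon\bn{T}\to\bn{T'}$ let $f^\Lambda\colon\Lambda|T|\to\Lambda|T'|$ be the corresponding block of $\Lambda f$. A null-homotopic map between complexes with zero differential vanishes. So $f^\Lambda$ depends only on the homotopy class of $f$, and $(gf)^\Lambda=g^\Lambda f^\Lambda$. Moreover, $f\mapsto f^\Lambda$ commutes with circuit operations.

\section{Functoriality}\label{sec-func}
\subsection{The signs of the Reidemeister maps}
Let $T,T'$ be the two small c-tangles of a Reidemeister move. Then $|T|$ and $|T'|$ consist of arcs with the same endpoints, and we identify them. Let $\pm f$ be the two equivalences of degree zero between $\bn{T}$ and $\bn{T'}$ over $\cC^3(B)$.

\begin{prop}\label{prop-signs}
Exactly one of the maps $\pm f$ satisfies $f^\Lambda=\id$. This map is even.
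\end{prop}
\begin{proof}
An orientation $o$ of $|T|$ is determined by its restriction to $B$. So $f^\Lambda$ is diagonal. It is invertible, hence by Lemma~\ref{lem-rank} its entries are signs $s(o)$, and $f$ is even. We have to show that $s(o)$ does not depend on $o$. A move and its inverse have the same signs, up to a common factor.

For two points $p,q$ of an oriented $1$-manifold let $s_{pq}=-s_{qp}$ be the oriented saddle with core directed from $p$ to $q$. Let $\sfb$ be the birth of a circle, with the generator given by $H_0$. There are universal signs $\eta_0,\eta_1$ such that in $\cL$
\begin{align}
s_{pq}\circ\sfb&=\eta_0\,\id&&\text{if $p$ lies on the new circle and $q$ does not},\label{eq-cancel}\\
s_{pq}&=\eta_1\,\sfb&&\text{if $q$ follows $p$ on a strand}.\label{eq-split}
\end{align}
In~\eqref{eq-split} the arc from $p$ to $q$ becomes the new circle. For a single strand both equations follow from Lemma~\ref{lem-rank}, and in general one applies a circuit operation. Equation~\eqref{eq-cancel} is a cancellation of handles, so it also holds in $\cC$.

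\textit{The move RM1.} For both orientations, the oriented smoothing is the one containing the circle. Suppose that it is $c^0$. Then $f$ is the death of the circle, and $s(o)$ is given by the composite of $f$ with $k\otimes(U_c,k)$. This is the same strip with the same generator for both orientations.

Suppose that it is $c^1$. Then $f$ is $\sfb$, tensored with fixed generators of $\kappa_c$ and $\omega_c$. By~\eqref{eq-split} we have $(U_c,k)=\pm\eta_1\sfb$, where the sign says whether $k$ points from the earlier to the later end of the chord. Reversing $o$ changes this sign and also negates $w_o$. So $s(o)$ is unchanged.

\textit{The move RM2.} Draw the strands vertically, with $x$ on the left and $y$ on the right. Let $c$ be the lower and $c'$ the upper crossing of $T'$, and write $V$ and $H$ for the vertical and the horizontal smoothing. After a rotation we may assume that $c^0=V$ and $(c')^0=H$. Direct both chords from $y$ to $x$. Direct the core of $S_c$ from left to right, by $w$, and the core of $S_{c'}$ upwards, by $w'$. This trivialises all twisting lines, and up to an overall sign $\bn{T'}$ becomes
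\[
VH\longrightarrow VV\oplus HH\longrightarrow HV,\qquad d=(S_c,w)\otimes1+1\otimes(S_{c'},w'),
\]
where the first letter refers to $c$. Put $S=(S_c,w)\colon VV\to HV$. The core of $S_{c'}\colon HH\to HV$ starts on the small circle. So (BN2), \eqref{eq-cancel} and $df=0$ give
\[
f=(\id,\,-\eta_0\,\sfb\circ S)\colon VV\to VV\oplus HH.
\]
Let $x_c,x_{c'},y_c,y_{c'}$ be the ends of the chords, and put $U=s_{y_cx_c}$ and $U'=s_{y_{c'}x_{c'}}$. Up to a sign which is independent of $o$, we have
\[
u=\epsilon\,U\circ U'=-\epsilon\,U'\circ U.
\]
Here $\epsilon=\pm1$ compares $w_o$ with the chosen direction, at the one crossing whose oriented smoothing is the $1$-smoothing. There are four cases.
\begin{itemize}
\item Both strands point up. The oriented smoothing is $VV$ and $\epsilon=1$. Slide the foot $y_{c'}$ of $U'$ backwards, over the handle $U$, to a point $p$ just before $x_c$. The saddle $s_{px_{c'}}$ splits off a circle containing $x_c$. Hence
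\[
U\circ U'=s_{y_cx_c}\circ s_{px_{c'}}=-\eta_1\,s_{x_cy_c}\circ\sfb=-\eta_0\eta_1,
\]
and $s(o)=-\eta_0\eta_1$.
\item Both strands point down. Now $\epsilon=-1$, and the same calculation with $c$ and $c'$ exchanged gives $U'\circ U=-\eta_0\eta_1$. Again $s(o)=-\eta_0\eta_1$.
\item The strand $x$ points up and $y$ points down. The oriented smoothing is $HH$ and $\epsilon=1$. We have $U=-S$, since the cores are opposite. After $U$, the point $x_{c'}$ follows $y_{c'}$, so that $U'=\eta_1\sfb$. Thus $u=\eta_1\,\sfb\circ S$, and comparison with the second component of $f$ gives $s(o)=-\eta_0\eta_1$.
\item The strand $x$ points down and $y$ points up. Now $\epsilon=-1$, $U=-S$ and $U'=-\eta_1\sfb$. Again $u=\eta_1\,\sfb\circ S$ and $s(o)=-\eta_0\eta_1$.
\end{itemize}

\textit{The move RM3.} Fix $o$, and let $c$ be the crossing of the two lower strands. Join the outgoing end of one of these strands to the incoming end of the other, by an arc along the boundary of the disc. If an end of the top strand lies in between, let the arc pass under it. We get a tangle with two strands, in which $c$ is a kink lying below the top strand.

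Each side of the RM3 move now reduces, by one RM1 and one RM2 move, to the same diagram $T_0$, which has at most one crossing. This gives a loop of moves from $T_0$ to itself which contains exactly one RM3 move. By (BN3) the loop induces $\pm\id$. The signs of RM1 and RM2 are independent of the orientation, so the sign of the RM3 move is the same for all four orientations of $T_0$.

In other words, $s(o)$ does not change if we reverse the top strand, or if we reverse both lower strands together. The same argument applies to the bottom strand. These reversals connect all eight orientations.
\end{proof}

From now on the \textit{map of a Reidemeister move} is the one singled out by Proposition~\ref{prop-signs}. Its homotopy class involves no choices.

\subsection{Virtual cobordisms}
We now draw v-tangle diagrams on compact oriented surfaces, with endpoints on the boundary. The following is the usual notion of cobordism for knots on surfaces, compare~\cite{CKS,Tur}.

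\begin{defn}(\textbf{Virtual cobordisms})
Let $T,T'$ be diagrams on $\Sigma,\Sigma'$ with the same endpoints $B$. A \textit{v-cobordism} from $T$ to $T'$ consists of a compact oriented $3$-dimensional cobordism $M$ from $\Sigma$ to $\Sigma'$ and a smooth compact surface $W\subset M\times\bR$ with boundary $T\cup(B\times I)\cup T'$. Both are products near the boundary, and $W$ may be non-orientable. A \textit{homology orientation} of $W$ is a generator $\mu$ of $\det(W,|T|)$.

Let $\pi\colon M\times\bR\to M$ be the projection. \textit{Stable equivalence} is generated by isotopies of $W$ rel boundary and by replacing $M$ with another such manifold containing the same oriented neighbourhood of $\pi(W)$. Homology orientations are carried along.
\end{defn}

Circuit diagrams act on v-cobordisms by attaching thickened bands to the vertical boundary of the disjoint union of the $3$-manifolds.

A \textit{height function} $t\colon M\to I$ is a smooth function which is the standard coordinate near $\partial M$ and takes values in $(0,1)$ elsewhere. For a generic pair $(W,t)$ the critical points of $t$ miss $\pi(W)$. The level sets then form a \textit{movie}: a family of diagrams on the oriented level surfaces, which change by homeomorphisms except for finitely many Reidemeister moves, births, saddles and deaths. We forget the level surfaces and keep the v-tangle diagrams.

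\begin{lem}\label{lem-movie}
Any two movies of stably equivalent v-cobordisms are related by Carter--Saito movie moves inside discs and by exchanges of events in disjoint discs.
\end{lem}
\begin{proof}
The movie depends only on an oriented neighbourhood of $\pi(W)$, on $W$ and on the function $t\pi|_W$. If we replace $M$, we can extend $t$ from a smaller neighbourhood to the new manifold, and the movie stays the same.

It remains to treat isotopies and changes of $t$. Height functions form a convex set, so we may take a generic path $(W_r,t_r)$. The critical points of the $t_r$ form curves in $M\times[0,1]$. By transversality they miss the double points and branch points of $\pi(W_r)$, and they meet the regular sheets for finitely many $r$. At such a parameter, $t_r\pi|_{W_r}$ has an ordinary non-degenerate critical point and is generic elsewhere. So the movie does not change there.

For all other $r$, the function $t_r$ is a submersion near $\pi(W_r)$. Hence $\pi(W_r)$ is covered by charts $D^2\times I$, depending smoothly on $r$, in which $t_r$ is the last coordinate. In these charts we see a generic one-parameter family of classical surfaces. The singularities of such families are classified, locally, in~\cite{CS,CRS}. They are the movie moves and the occurrence of two distant events at the same height.
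\end{proof}

A movie writes $W$ as a composite $W_n\circ\dots\circ W_1$ of elementary pieces. Write $\mu=\mu_n\otimes\dots\otimes\mu_1$ accordingly. To a birth, saddle or death we assign the morphism $(W_i,\mu_i)$, tensored with the identities of the crossings. For a Reidemeister move or a homeomorphism, $W_i$ is a product and $\mu_i\in\bZ$ is a sign. We assign this sign times the map of the move, tensored with the identity of the rest of the diagram, or times the induced isomorphism. Let $\bn{W,\mu}$ be the composite. It has the parity of $\mu$ and is linear in $\mu$.

\begin{thm}\label{thm-func}(\textbf{Functoriality})
The homotopy class of $\bn{W,\mu}$ depends only on the stable equivalence class of $(W,\mu)$. These classes are compatible with composition and with circuit operations, and
\begin{equation}\label{eq-lee}
\bn{W,\mu}^\Lambda=\Lambda(W,\mu).
\end{equation}
On the right, $W$ is viewed as an abstract cobordism $|T|\to|T'|$.
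\end{thm}
\begin{proof}
Equation~\eqref{eq-lee} holds for births, saddles and deaths by definition, for homeomorphisms because $u$ is canonical, and for Reidemeister moves by Proposition~\ref{prop-signs}. Both sides are multiplicative, so it holds for every movie.

We now apply Lemma~\ref{lem-movie}. Exchanging two distant events $W_i,W_{i+1}$ changes the composite of the two maps by $(-1)^{|\mu_i||\mu_{i+1}|}$. By~\eqref{eq-det} it changes the product of $\mu_i$ and $\mu_{i+1}$ by the same sign. So $\bn{W,\mu}$ is unchanged.

For a movie move, Theorem~\ref{thm-local} reduces us to the c-tangles inside the disc. There the surface $W$ is a union of discs, each with non-empty boundary. In particular, it can be oriented. Let $f$ and $g$ be the maps of the two sides, for corresponding homology orientations. By (BN4) and Lemma~\ref{lem-classic}, $f$ is homotopic to $g$ or to $-g$. By~\eqref{eq-lee} we have $f^\Lambda=g^\Lambda=\Lambda(W,\mu)$, and this morphism has infinite order. So $f$ is not homotopic to $-g$, and hence it is homotopic to $g$.

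Compatibility with composition follows by concatenating movies. For a circuit operation, use a movie in which the events of the inputs happen one input after the other.
\end{proof}

\begin{cor}\label{cor-or}(\textbf{Oriented cobordisms})
The assignment $L\mapsto\ell(|L|)\otimes\bn{L}$ is a functor from oriented v-links and stable equivalence classes of oriented v-cobordisms to the homotopy category of complexes over $\cC(\emptyset)$. The map of $W$ is even, of homological degree $0$ and of quantum degree $\chi(W)$.
\end{cor}
\begin{proof}
Write $\sigma(W)=\nu\otimes\mu$ and assign $\nu\otimes\bn{W,\mu}$ to $W$. This is a functor by Lemma~\ref{lem-frob} and Theorem~\ref{thm-func}. The degrees can be read off from the elementary pieces.
\end{proof}

For $M=D^2\times I$ the maps are Bar-Natan's up to sign, by Lemma~\ref{lem-classic}. So Theorem~\ref{thm-func} also fixes the signs of the classical maps of non-orientable cobordisms. As recalled in Sec.~\ref{sec-intro}, some extra datum such as $\mu$ is necessary for this.

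\section{The algebraic complex}\label{sec-alg}
\subsection{Comparison with Tubbenhauer's complex}
Let $\mathcal U$ be the category $\mathrm{u}\mathbf{Cob}^2_{\bZ}(\emptyset)^l$ of~\cite[Sec.~3]{Tu}. Its morphisms are abstract surfaces modulo Bar-Natan's relations. An orientable surface carries a \textit{glueing number} $\pm$ on each boundary circle, which records whether the orientations of circle and surface agree. Negating all glueing numbers of $\iota,m,\varepsilon,\Delta$ multiplies them by $1,1,-1,-1$. A non-orientable surface carries no decorations and equals its own negative.

The complex of~\cite[Definition~4.4]{Tu} uses a numbering and an orientation of the circles of each resolution, and a marker on one arc of each crossing. The marker determines a standard orientation of the saddle, to which the glueing numbers refer. The sign of an orientable saddle is the product of the signs of the two permutations, of source and target, which move the marked circle to the front and the other affected circle, if there is one, to the second place.

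\begin{prop}\label{prop-compare}
There is an additive functor $Q\colon\cC(\emptyset)\to\mathcal U$, disregarding parity, such that $Q\bn{L}$ is isomorphic to Tubbenhauer's complex for every v-link diagram $L$.
\end{prop}
\begin{proof}
It suffices to define $Q$ on the objects $A^{\otimes k}$. Let $\Phi\colon A\to A$ be given by a reflection of the circle. An orientable generator $A^{\otimes k}\to A^{\otimes l}$ is $\pm\sigma(F)$, for some orientation of $F$, composed with $\Phi$ at some boundary circles. We send it to $\pm F$, with glueing number $-$ at exactly these circles. By the last statement of Lemma~\ref{lem-frob} this does not depend on the orientation of $F$. A non-orientable generator is sent to its underlying surface.

If a composite is orientable, then an orientation of it orients both factors, and $Q$ respects the composition because $\sigma$ does. Otherwise signs and decorations are irrelevant in $\mathcal U$. The relations~\eqref{eq-rel} go to Bar-Natan's relations. So $Q$ is a functor.

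Direct the core of each saddle away from its marker, and choose directions of the chords. This trivialises the lines in $\bn{L}$. Up to an overall sign, each edge becomes the saddle with its directed core. Let $v\colon S^1\to A$ be the evident odd isomorphism. Identify a numbered and oriented resolution with $k$ circles with $A^{\otimes k}$ by means of $v^{\otimes k}$. Reorienting a circle changes this identification by $\Phi$. Renumbering changes it by the permutation times its sign, because $v$ is odd. These are exactly the rules of~\cite{Tu}.

It remains to compare the two complexes on an orientable saddle whose affected circles come first, in the standard order and orientation. Suppose there are $r$ further circles. Moving the odd saddle past $r$ copies of $v$ shows that our edge is $c_m(-1)^r\,m\otimes\id$ or $c_\Delta(-1)^r\,\Delta\otimes\id$, with signs $c_m,c_\Delta$ which are the same for all edges. In~\cite{Tu} the edge is $m\otimes\id$ or $\Delta\otimes\id$.

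We remove the difference by rescaling the vertices. Let a vertex have homological degree $h$ and $k$ circles. Rescaling by $(-1)^{k(k-1)/2}$ multiplies each orientable edge by $-(-1)^r$. Rescaling by $(-1)^h$ negates all edges. Rescaling by $(-1)^{\lfloor(h+k)/2\rfloor}$ negates the splits and fixes the merges. A product of these gives the desired isomorphism, since the signs of non-orientable edges do not matter.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}. Composing Corollary~\ref{cor-or} with $Q$ gives the following statement, which was expected up to sign in~\cite{Tu}.

\begin{cor}
Tubbenhauer's complex is functorial for oriented v-cobordisms, with no sign ambiguity. So are all v-link homologies obtained from it in~\cite[Sec.~5]{Tu}, including virtual Khovanov homology over $\bZ$, Lee's variant and both of Bar-Natan's variants.\qed
\end{cor}

\subsection{An operation which $Q$ does not see}
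In the theories of~\cite{Tu} the M\"obius cobordism, i.e. the twice punctured $\mathbb{RP}^2$, is killed by $2$. So it vanishes over $\bZ$ and $\mathbb Q$. In our category it does not. Let $\Kh^{i,j}$ denote integral virtual Khovanov homology.

\begin{prop}\label{prop-op}
There is an operation $\delta\colon\Kh^{i,j}(L)\to\Kh^{i+1,j-1}(L)$ which commutes with the maps of oriented v-cobordisms. It vanishes for c-links and is rationally non-zero for the virtual Hopf link. The M\"obius cobordism has infinite order in $\cC(\emptyset)$.
\end{prop}
\begin{proof}
Let $R=\bZ[\beta]/(\beta^2)$ with $\beta$ odd. We define a parity preserving monoidal functor $Z$ with $Z(A)=R[X]/(X^2)$, where $1$ and $X$ are even, of quantum degrees $1$ and $-1$. Let $Z_0$ be the composite of $Q$ with the Khovanov functor of~\cite[Corollary~5.13]{Tu}. It vanishes on non-orientable surfaces.

Let $f\colon A^{\otimes k}\to A^{\otimes l}$ be a generator with connected surface $F$, and let $\widehat F$ be $F$ with its boundary capped off. If $F$ is orientable, put $Z(f)=Z_0(f)$. If $\widehat F=\mathbb{RP}^2$, then $\varepsilon^{\otimes l}\circ f\circ\iota^{\otimes k}$ is a sign $s$ times the generator of $\det(\mathbb{RP}^2,\emptyset)$ given by $H_0$. In this case put
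\[
Z(f)(1^{\otimes k})=s\beta\,X^{\otimes l},
\]
and let $Z(f)$ vanish on all other monomials. In all remaining cases put $Z(f)=0$. Extend to disconnected surfaces by tensor products. By definition, $Z$ respects the capping of a boundary circle by a disc.

We check that $Z$ respects a composite with connected surface $H\colon A^{\otimes k}\to A^{\otimes l}$. If all pieces are orientable, then $\chi(\widehat H)$ is even and the claim holds because it holds for $Z_0$. If two pieces are non-orientable, or one is non-orientable but not a punctured $\mathbb{RP}^2$, then both sides vanish.

So let exactly one piece be a punctured $\mathbb{RP}^2$, and let the others be orientable. The composite of their images is $\beta$ times a map of quantum degree $\chi(H)-1=\chi(\widehat H)-1-k-l$. A non-zero map has degree at least $-k-l$. So both sides vanish unless $\widehat H=\mathbb{RP}^2$. In that case both are multiples of the map defined by $1^{\otimes k}\mapsto\beta X^{\otimes l}$, and we may compare them after capping off $H$. The pieces then form a tree, in which every orientable leaf is a disc. Absorbing these discs one at a time proves the claim. The relations~\eqref{eq-rel} hold because they hold for $Z_0$.

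The complex $C=Z(\ell(|L|)\otimes\bn{L})$ is free over $R$, and $C/\beta C$ is the virtual Khovanov complex by Proposition~\ref{prop-compare}. Let $\delta$ be the connecting map of
\[
0\to\beta C\to C\to C/\beta C\to0.
\]
It has the stated degree and is natural by Corollary~\ref{cor-or}. A c-diagram has only orientable saddles, so $\delta=0$ for c-links. The virtual Hopf link has a diagram with one c-crossing, whose saddle is the M\"obius cobordism. Its complex is $Z(A)\to Z(A)$ with $1\mapsto\pm\beta X$. Hence $\delta(1)=\pm X$ has infinite order.
\end{proof}

\section{The odd theory does not extend}\label{sec-odd}
It is asked in~\cite[Sec.~12]{Tu} whether the odd Khovanov homology of~\cite{ORS} extends to v-links by a suitable sign assignment. Nikonov~\cite{Ni1} obtained such an assignment for principally unimodular bipartite graph-links. We show that in general there is none, even if all saddles are orientable.

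Let $R$ be a commutative ring. The odd theory assigns to a resolution the exterior algebra of the free $R$-module on its circles. A merge acts by identifying two generators. A split into circles $a_1,a_2$ acts by lifting and multiplying on the left by $a_1-a_2$.

\begin{thm}
There is a v-link diagram with six c-crossings and only orientable saddles which has the following property. If $2\neq0$ in $R$, then there is no way to multiply the odd edge maps by units of $R$ such that all faces anti-commute.
\end{thm}
\begin{proof}
Take an oriented circle with six chords, whose ends appear in the order
\[
4\;1\;4\;5\;2\;5\;6\;3\;6\;1\;2\;3.
\]
The chords $1,2,3$ cross each other, and the chord $i+3$ crosses only the chord $i$. Replace each chord by a c-crossing whose $0$-smoothing restores the circle and whose $1$-smoothing is the oriented surgery along the chord. Drawing the result in the plane gives a v-link diagram with only orientable saddles. We index its resolutions by sets of chords.

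Direct the chords. If $i$ and $j$ cross, put $\epsilon_{ij}=1$ if $i$ runs from the left of $j$ to its right, and $\epsilon_{ij}=-1$ otherwise. Then $\epsilon_{ji}=-\epsilon_{ij}$. In a resolution given by pairwise disjoint chords, let $y_j$ be the circle to the left of $j$ minus the circle to its right. We normalise the splits along such chords to be multiplication by $y_j$.

Suppose that suitable units exist. After rescaling vertices we may assume that the edges $\emptyset\to\{i\}$ carry the unit $1$. Let $u_{ij}$ be the unit on the edge $\{i\}\to\{i,j\}$. If $j$ and $k$ are disjoint, then their face at $\emptyset$ gives $u_{jk}\,y_k\wedge y_j+u_{kj}\,y_j\wedge y_k=0$, so that $u_{jk}=u_{kj}$. If $i$ and $j$ cross, then $\{i,j\}$ has one circle, and we put $\tau_{ij}=\epsilon_{ij}u_{ij}/u_{ji}$. Thus
\begin{equation}\label{eq-odd1}
\tau_{ij}\tau_{ji}=-1.
\end{equation}

Let $i$ cross two disjoint chords $j$ and $k$. The resolution $\{j,k\}$ has three circles, and $i$ merges the two outer ones. So $\{i,j,k\}$ has two circles. Let $z$ be their difference, taken as outer minus middle. Under the merge, $y_j$ and $y_k$ go to $\epsilon_{ij}z$ and $-\epsilon_{ik}z$, where we name $j,k$ so that $i$ meets $j$ first. Let $g$ be the unit on this edge. The two other edges into $\{i,j,k\}$ are splits, which send $1$ to $g_{ij}z$ and $g_{ik}z$ for some units $g_{ij},g_{ik}$. Applying $d^2=0$ to the element $1$ at $\{i\}$, $\{j\}$ and $\{k\}$ gives
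\[
u_{ij}g_{ij}=-u_{ik}g_{ik},\qquad u_{ji}g_{ij}=\epsilon_{ik}u_{jk}g,\qquad u_{ki}g_{ik}=-\epsilon_{ij}u_{kj}g.
\]
Since $u_{jk}=u_{kj}$, it follows that
\begin{equation}\label{eq-odd2}
\tau_{ij}=\tau_{ik}.
\end{equation}

The three edges into $\{1,2,3\}$ are all splits of a single circle. With the analogous notation, $d^2=0$ gives
\[
u_{12}g_{12}=-u_{13}g_{13},\qquad u_{23}g_{23}=-u_{21}g_{12},\qquad u_{31}g_{13}=-u_{32}g_{23}.
\]
Multiplying these equations shows that $\tau_{12}\tau_{23}\tau_{31}=\pm1$.

By~\eqref{eq-odd2} we have $\tau_{12}=\tau_{14}=\tau_{13}$. Call this unit $\tau_1$, and define $\tau_2,\tau_3$ in the same way. Then $(\tau_1\tau_2\tau_3)^2=1$ by the previous paragraph. But~\eqref{eq-odd1} gives $\tau_1\tau_2=\tau_2\tau_3=\tau_3\tau_1=-1$, so that $(\tau_1\tau_2\tau_3)^2=-1$. Hence $2=0$ in $R$.
\end{proof}

\section{Open issues}\label{sec-open}
We close with some questions that we have not answered.
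\begin{itemize}
\item By Proposition~\ref{prop-op}, the functor $Q$ loses information about morphisms. We do not know two v-links which are distinguished by $\bn{\cdot}$ but not by Tubbenhauer's complex.
\item The theorem in Sec.~\ref{sec-odd} excludes every extension of odd Khovanov homology which keeps the edge maps of~\cite{ORS} up to units. It says nothing about extensions with other chain groups or other maps.
\item It would be interesting to know whether $\bn{L}$ has a stable homotopy refinement, and whether Theorem~\ref{thm-main} has an analogue for $\mathfrak{sl}_n$-foams.
\end{itemize}

\end{document}
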